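# A SHORT PROOF OF THE MINIMAX THEOREM FOR THE WIGNER FUNCTION IN NOISY QUANTUM HOMODYNE TOMOGRAPHY

Claude

*Autonomous unpublished manuscript*

Homodyne measurements with imperfect detectors yield one-dimensional projections of the Wigner function of a quantum state, blurred by Gaussian noise. Butucea, Guţă and Artiles found the asymptotic minimax pointwise risk for this model over classes of infinitely differentiable Wigner functions with smoothness exponent $0<r<2$. For $r=2$ they found the rate up to a logarithmic factor.

We give a short, self-contained proof of their theorem, including the exact constant. The two hypotheses in our lower bound are mixtures of Gaussian states, and a single Gaussian conditioning formula shows both that they are physical and that they are hard to tell apart. The same argument removes the logarithmic factor for $r=2$.

## 1. Introduction

The phase space description of quantum mechanics goes back to Wigner [14], who attached to each state a real function $W$ on the plane. For a mode of light this function can be reconstructed by *quantum homodyne tomography*, an experiment suggested in [13] and first carried out in [11]; the book [8] describes it in detail.

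For a statistician, the experiment combines tomography with deconvolution. One draws a random direction, samples from the marginal of $W$ in that direction, and records the result with an additive Gaussian error. The parameter space is unusual, because $W$ must come from a positive operator. A Wigner function may be negative in places, and a probability density need not be a Wigner function.

The main theorem of Butucea, Guţă and Artiles [2, Theorem 1] concerns the estimation of $W$ at a point, when its Fourier transform decays roughly like $\exp(-\beta|w|^r)$. It states that a kernel estimator is minimax with the exact constant if $0<r<2$, and within a power of $\log n$ of the minimax rate if $r=2$. Ideal detectors are treated in [6]. Upper bounds for the $\mathbb L_2$ risk appear in [1], and lower bounds for the $\mathbb L_2$ and sup-norm risks in [9].

The difficult half of the theorem is the lower bound, and the only proof we know is the original one. It uses Mehler's formula to build a heavy-tailed state and derives asymptotics for its tails and eigenvalues. It then shows that a perturbation of this state remains positive, using the differential equation of the Laguerre polynomials and a uniform estimate for them. The same machinery is used in [6]. The proof in [2] also needs a smooth cut-off with two auxiliary parameters, a second bandwidth chosen differently for $r<2$ and $r=2$, and a weighted estimate of a $\chi^2$ distance.

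None of these steps is needed here. Let $T$ be the reciprocal of the bandwidth of the estimator. We multiply the isotropic Gaussian density of variance $T^2$ by one plus or minus a small average of cosines with frequencies between $T$ and $2T$. The two products are mixtures of squeezed Gaussian states, so no operator has to be estimated. Their likelihood ratios with respect to the Gaussian model are uniformly close to one, so no tail has to be estimated. One construction serves for all $0<r\le2$, and for $r=2$ it gives the exact rate.

Several ingredients come from earlier work. The estimator and the argument for the upper bound are those of [2]. As in [2], we use two hypotheses, following [5] and [3], and we take the frequency profile $\exp(-2\beta|w|^r)$ from [3]. Kim [7] used a Gaussian base density with variance of order $\log n$ in a lower bound for normal mixtures. Gaussians modulated by a single sinusoid are the "three-peak" examples of Oh et al. [10] and of Coroi and Oh [4] in quantum learning theory. In particular, our Lemma 2 is a variant of the positivity of the states in [4], which are defined there by an operator formula. Our contribution is to derive the sharp minimax bound from an average of such functions, by a purely probabilistic argument.

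Section 2 recalls the model and proves the one fact about quantum states that we need. Section 3 states the results. Sections 4 and 5 contain the proofs of the upper and lower bounds.

## 2. Physical background of quantum tomography

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, $e_\phi=(\cos\phi,\sin\phi)$, and $\widetilde f(w)=\int e^{i\langle w,z\rangle}f(z)\,dz$. The centered normal density on $\mathbb R$ with variance $a$ is denoted by $N_a$.

### 2.1. The Wigner function and the noisy observations

A *state* is a positive operator $\rho$ of trace one on $\mathbb L_2(\mathbb R)$. With $\mathbf Q\psi(x)=x\psi(x)$ and $\mathbf P\psi=-i\psi'$, its *Wigner function* $W_\rho$ is defined by

$$\widetilde W_\rho(u,v)=\operatorname{Tr}\big(\rho\,e^{iu\mathbf Q+iv\mathbf P}\big).\tag{1}$$

Here $e^{iu\mathbf Q+iv\mathbf P}\psi(x)=e^{iu(x+v/2)}\psi(x+v)$. Hence, if $\rho$ is the projection onto a unit vector $\psi$,

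$$\widetilde W_\rho(u,v)=\int e^{iuq}\,\psi(q+v/2)\,\overline{\psi(q-v/2)}\,dq.\tag{2}$$

An ideal measurement returns a pair $(X,\Phi)$. The phase $\Phi$ is uniform on $[0,\pi]$, and given $\Phi=\phi$ the variable $X$ has characteristic function $t\mapsto\widetilde W_\rho(te_\phi)$. Equivalently, its conditional density is the Radon transform of $W_\rho$. Detectors with known efficiency $0<\eta<1$ return $(Y,\Phi)$ instead, where

$$\frac{Y}{\sqrt\eta}=X+\sqrt{2\gamma}\,\xi,\qquad \gamma=\frac{1-\eta}{4\eta},\tag{3}$$

and $\xi$ is standard normal and independent of $(X,\Phi)$. When $W_\rho$ is a probability density, we may take $X=\langle Z,e_\Phi\rangle$, with $Z$ of density $W_\rho$ and independent of $(\Phi,\xi)$.

### 2.2. Gaussian Wigner functions

We call a Gaussian density on $\mathbb R^2$, with any mean, *squeezed* if its covariance matrix has determinant $1/4$. Let $\mathcal G$ be the set of mixtures of squeezed Gaussian densities. The following fact is classical (see [8]).

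**Lemma 1.** *Every element of $\mathcal G$ is a Wigner function.*

*Proof.* A squeezed Gaussian density can be written as
$$N_a(q-q_0)\,N_{1/(4a)}(p-p_0-kq)$$
with $a>0$ and $q_0,p_0,k\in\mathbb R$. The unit vector $\psi(x)=N_a(x-q_0)^{1/2}e^{ip_0x+ikx^2/2}$ satisfies
$$\psi(q+v/2)\,\overline{\psi(q-v/2)}=N_a(q-q_0)\,e^{iv(p_0+kq)-v^2/(8a)},$$
so (2) is the Fourier transform of this density. The vector $\psi$ depends continuously on the four parameters. Averaging the projections onto these vectors against a probability measure gives a state, and (1) is linear in $\rho$. $\square$

## 3. Statistical procedure and results

We observe $n$ independent copies $(Y_\ell,\Phi_\ell)$ of $(Y,\Phi)$ and wish to estimate $W_\rho(z)$ at a given $z\in\mathbb R^2$.

*Class of Wigner functions.* Fix $\beta,L>0$ and $0<r\le2$, and put
$$\|f\|^2=\frac1{4\pi^2}\int|\widetilde f(w)|^2e^{2\beta|w|^r}dw,\qquad 
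\mathcal A(\beta,r,L)=\{W_\rho:\ \rho\text{ a state},\ \|W_\rho\|^2\le L\}.$$
Functions in this class have integrable Fourier transforms, and we identify them with their continuous versions.

*Estimation method.* For a bandwidth $h>0$, the estimator of [2] is

$$\widehat W^\eta_{h,n}(z)=\frac1n\sum_{\ell=1}^nK_h\Big(\langle z,e_{\Phi_\ell}\rangle-\frac{Y_\ell}{\sqrt\eta}\Big),\qquad 
K_h(x)=\frac1{4\pi}\int_{-1/h}^{1/h}e^{-ixt}\,|t|\,e^{\gamma t^2}dt.\tag{4}$$

### 3.1. Pointwise estimation

The bias is governed by the integral

$$I(T)=\int_{|w|>T}e^{-2\beta|w|^r}dw=\frac{\pi}{\beta r}\,T^{2-r}e^{-2\beta T^r}(1+o(1)),\qquad T\to\infty.\tag{5}$$

The asymptotic formula follows from l'Hôpital's rule, since $I'(T)=-2\pi Te^{-2\beta T^r}$.

**Proposition 1.** *For all $h>0$, $z\in\mathbb R^2$ and $W_\rho\in\mathcal A(\beta,r,L)$,*
$$\big|\mathbb E\widehat W^\eta_{h,n}(z)-W_\rho(z)\big|^2\le\frac{L\,I(1/h)}{4\pi^2},\qquad
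\operatorname{Var}\widehat W^\eta_{h,n}(z)\le\frac{e^{2\gamma/h^2}}{16\pi^2\gamma^2n}.$$

**Theorem 1.** *Let $\beta,L>0$, $0<r\le2$ and $0<\eta<1$. Let $h=h_{\rm opt}$ solve*

$$\frac{2\beta}{h^r}+\frac{2\gamma}{h^2}=\log n,\tag{6}$$

*and define*
$$\varphi_n^2=\frac{Lh^{r-2}}{4\pi\beta r}\,e^{-2\beta/h^r}\quad\text{if }0<r<2,\qquad\quad\varphi_n^2=n^{-\beta/(\beta+\gamma)}\quad\text{if }r=2.$$
*Then*

$$\limsup_{n\to\infty}\ \sup_{z\in\mathbb R^2}\ \sup_{W_\rho\in\mathcal A(\beta,r,L)}\varphi_n^{-2}\,\mathbb E\big|\widehat W^\eta_{h,n}(z)-W_\rho(z)\big|^2\le C,\tag{7}$$

*and, for every $z\in\mathbb R^2$,*

$$\liminf_{n\to\infty}\ \inf_{\widehat W_n}\ \sup_{W_\rho\in\mathcal A(\beta,r,L)}\varphi_n^{-2}\,\mathbb E\big|\widehat W_n(z)-W_\rho(z)\big|^2\ge c,\tag{8}$$

*where $\widehat W_n$ ranges over all estimators. If $0<r<2$, then $c=C=1$. If $r=2$, then $c$ and $C$ are positive finite constants depending only on $\beta$, $L$ and $\eta$.*

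*Proof.* From now on $T=1/h_{\rm opt}$, so that $T\to\infty$ and $n=e^{2\beta T^r+2\gamma T^2}$. Put $b_n^2=L\,I(T)/(4\pi^2)$. By (5),

$$\frac{b_n^2}{\varphi_n^2}\to1\quad\text{if }r<2,\qquad\quad\frac{b_n^2}{\varphi_n^2}\to\frac L{8\pi\beta}\quad\text{if }r=2.\tag{9}$$

Also $e^{2\gamma T^2}/n=e^{-2\beta T^r}=O(T^{r-2})\,b_n^2$. Proposition 1 therefore bounds the risk uniformly by $b_n^2(1+O(T^{r-2}))$, which proves (7). The lower bound (8) is proved in Section 5. $\square$

**Remarks on the rates.** For $0<r<2$ this is Theorem 1 of [2]. For $r=2$ the lower bound in [2] has order $(n\log n)^{-\beta/(\beta+\gamma)}$, so (8) is stronger and shows that the estimator (4) attains the exact minimax rate. We do not identify the best constant in that case.

The proof gives (8) with the supremum restricted to $\mathcal A(\beta,r,L)\cap\mathcal G$. Thus knowing that the Wigner function is nonnegative does not improve the rate, nor the constant when $r<2$.

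## 4. Proofs of upper bounds

*Proof of Proposition 1.* By (3), $\mathbb E[e^{itY/\sqrt\eta}\mid\Phi=\phi]=\widetilde W_\rho(te_\phi)e^{-\gamma t^2}$. Hence
$$\mathbb E\widehat W^\eta_{h,n}(z)=\frac1{4\pi^2}\int_0^\pi\!\!\int_{-1/h}^{1/h}e^{-it\langle z,e_\phi\rangle}\widetilde W_\rho(te_\phi)\,|t|\,dt\,d\phi=\frac1{4\pi^2}\int_{|w|\le1/h}e^{-i\langle z,w\rangle}\widetilde W_\rho(w)\,dw.$$
By Fourier inversion and the Cauchy–Schwarz inequality, the absolute bias is at most
$$\frac1{4\pi^2}\int_{|w|>1/h}|\widetilde W_\rho(w)|\,dw\le\frac{\|W_\rho\|\,I(1/h)^{1/2}}{2\pi}.$$
The variance is at most $n^{-1}\sup|K_h|^2$, and
$$\sup|K_h|\le\frac1{2\pi}\int_0^{1/h}te^{\gamma t^2}dt\le\frac{e^{\gamma/h^2}}{4\pi\gamma}.\qquad\square$$

## 5. Proof of lower bounds

In this section $n$ is large, and implied constants depend only on $\beta,r,L,\eta$. We shall construct two functions $W_\pm$ and numbers $\kappa_n\ge1$, with $\kappa_n\to1$ if $r<2$ and $\kappa_n=O(1)$ if $r=2$, such that

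$$W_\pm\in\mathcal G\quad\text{and}\quad\|W_\pm\|^2\le L,\tag{10}$$

$$\Delta:=\tfrac12\big(W_+(0)-W_-(0)\big)=\frac{b_n}{\kappa_n}(1+o(1)),\tag{11}$$

$$\frac{d\mathbb P_\pm}{d\mathbb P_0}=1\pm D,\quad\text{where }\varepsilon:=\sup|D|\text{ satisfies }n\varepsilon^2=O(T^{r-2}).\tag{12}$$

Here $\mathbb P_\pm$ is the law of one observation under $W_\pm$, and $\mathbb P_0$ is a reference probability law.

These conditions imply (8) by the Hellinger form of Le Cam's two-point method (see [12, Chapter 2]), which runs as follows. By (10) and Lemma 1, both $W_\pm$ lie in $\mathcal A(\beta,r,L)$. Let $R_\pm$ be the mean squared errors of an estimator $\widehat W_n(0)$ under the two hypotheses, and let $\Lambda_\pm=\prod_\ell(1\pm D(Y_\ell,\Phi_\ell))$ be the likelihood ratios of the sample. Since $\Lambda_+\Lambda_-\ge(1-\varepsilon^2)^n$ and $\mathbb E_0\Lambda_\pm=1$, the triangle and Cauchy–Schwarz inequalities give
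$$2\Delta(1-\varepsilon^2)^{n/2}\le\sum_\pm\mathbb E_0\Big[\big|\widehat W_n(0)-W_\pm(0)\big|\sqrt{\Lambda_+\Lambda_-}\Big]\le\sqrt{R_+}+\sqrt{R_-}.$$
Consequently

$$\max(R_+,R_-)\ge\Delta^2(1-\varepsilon^2)^n=\frac{b_n^2}{\kappa_n^2}\,e^{-O(T^{r-2})}(1+o(1)).\tag{13}$$

The right side is $b_n^2(1+o(1))$ if $r<2$, and at least a positive constant times $b_n^2$ if $r=2$. By (9), this is (8) at $z=0$.

For a general $z$, use the hypotheses $W_\pm(\cdot-z)$. Translation preserves $\mathcal G$ and $\|\cdot\|$. It acts on the data by the known bijection $(y,\phi)\mapsto(y+\sqrt\eta\,\langle z,e_\phi\rangle,\phi)$, so (13) is unchanged.

### 5.1. Construction of $W_+$ and $W_-$

Let $G(q,p)=N_{T^2}(q)N_{T^2}(p)$, so that $\widetilde G(w)=e^{-T^2|w|^2/2}$. Since $r\le 2$, dominated convergence gives $\|G\|\to0$. Define a probability density on an annulus by
$$\nu(w)=J^{-1}e^{-2\beta|w|^r}\,\mathbf 1\{T\le|w|\le2T\}.$$
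By (5), its normalizing constant is $J=I(T)-I(2T)=I(T)(1+o(1))$. Put
$$g(z)=\int\cos\langle w,z\rangle\,\nu(w)\,dw,\qquad\delta=\int G(z)g(z)\,dz=\int\widetilde G(w)\nu(w)\,dw.$$
Then $|g|\le g(0)=1$ and $0<\delta\le e^{-T^4/2}$. The two hypotheses are

$$W_\pm=G\cdot\big(1\pm\theta(g-\delta)\big),\tag{14}$$

where, with $\zeta$ a standard normal vector in $\mathbb R^2$,

$$\theta=\big(\sqrt L-2\|G\|\big)\frac{T^2\sqrt J}{\kappa_n},\qquad\kappa_n=\mathbb E\exp\Big(\beta T^{r-2}\big(4|\zeta|+|\zeta|^2/T^2\big)\Big).\tag{15}$$

For large $T$ the last integrand is at most $\exp(4\beta|\zeta|+|\zeta|^2/4)$, which has finite mean. So $\kappa_n\to1$ if $r<2$, and $\kappa_n=O(1)$ if $r=2$. By (5) we have $T^2\sqrt J\to0$, and we may assume $0<\theta\le1/3$. Then $W_\pm$ are probability densities.

### 5.2. Modulated Gaussians as mixtures of squeezed states

Let $U$ and $V$ be independent centered normal variables with variances $a$ and $b$. Given $U+V=y$, the variable $U$ is normal with mean $ay/(a+b)$ and variance $ab/(a+b)$. Thus

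$$\mathbb E[e^{i\lambda U}\mid U+V=y]=\frac{\int e^{i\lambda x}N_a(x)N_b(y-x)\,dx}{N_{a+b}(y)}=\exp\Big(\frac{i\lambda ay}{a+b}-\frac{\lambda^2ab}{2(a+b)}\Big).\tag{16}$$

We use this formula twice. In the next lemma $V$ is the narrow coordinate of a squeezed state, and in the proof of (12) it is the detection noise.

**Lemma 2.** *If $T\ge1$, $0<|w|\le2T$ and $|s|\le1/2$, then $G(z)(1+s\cos\langle w,z\rangle)$ is a positive multiple of an element of $\mathcal G$.*

*Proof.* Choose orthonormal coordinates $(z_1,z_2)$ in which $\langle w,z\rangle=|w|z_1$. Put
$$b=\frac1{4T^2},\qquad a=T^2-b\ge\frac{3T^2}4,\qquad\lambda=\frac{|w|T^2}a.$$
With these values the right side of (16) equals $\exp(i|w|y-|w|^2/(8a))$. Taking real parts and using $N_a*N_b=N_{T^2}$, we obtain
$$G(z)\big(1+s\cos(|w|z_1)\big)=\int\Big[N_b(z_1-x)N_{T^2}(z_2)\Big]\Big(1+se^{|w|^2/(8a)}\cos\lambda x\Big)N_a(x)\,dx.$$
The density in square brackets is squeezed, because $bT^2=1/4$. Its weight is positive, because $e^{|w|^2/(8a)}\le e^{2/3}<2$. $\square$

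### 5.3. Proofs of (10)–(12)

*Proof of (10).* Put $s_\pm=\pm\theta/(1\mp\theta\delta)$. Then $|s_\pm|\le1/2$ and
$$W_\pm(z)=(1\mp\theta\delta)\int G(z)\big(1+s_\pm\cos\langle w,z\rangle\big)\,\nu(w)\,dw.$$
By Lemma 2, $W_\pm$ is an integral of squeezed Gaussian densities against a positive measure. This measure has mass $\int W_\pm=1$, so $W_\pm\in\mathcal G$.

We turn to the norm. Since $\nu$ is even,
$$\widetilde{Gg}(w)=(\nu*\widetilde G)(w)=\frac{2\pi}{T^2}\,\mathbb E\,\nu(w-\zeta/T).$$
For $T\le|w|\le2T$, concavity of $x\mapsto x^{r/2}$ gives
$$|w+\zeta/T|^r-|w|^r\le\frac r2\,|w|^{r-2}\Big(\frac{2|w||\zeta|}T+\frac{|\zeta|^2}{T^2}\Big)\le T^{r-2}\Big(4|\zeta|+\frac{|\zeta|^2}{T^2}\Big).$$
Hence, by Minkowski's integral inequality and a shift of $w$,
$$\|Gg\|\le\frac1{T^2}\,\mathbb E\Big[\Big(\int\nu(w)^2e^{2\beta|w+\zeta/T|^r}dw\Big)^{1/2}\Big]\le\frac{\kappa_n}{T^2}\Big(\int\nu(w)^2e^{2\beta|w|^r}dw\Big)^{1/2}=\frac{\kappa_n}{T^2\sqrt J}.$$
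By (14) and (15), $\|W_\pm\|\le2\|G\|+\theta\|Gg\|\le\sqrt L$. $\square$

*Proof of (11).* We have $G(0)=1/(2\pi T^2)$ and $g(0)=1$, while $\delta$ and $\|G\|$ tend to zero. Therefore
$$\Delta=\frac{\theta(1-\delta)}{2\pi T^2}=\frac{\sqrt{LJ}}{2\pi\kappa_n}(1+o(1))=\frac{b_n}{\kappa_n}(1+o(1)).\qquad\square$$

*Proof of (12).* Let $\mathbb P_0$ be the law of $(Y,\Phi)$ when $Y/\sqrt\eta=\langle Z,e_\Phi\rangle+\sqrt{2\gamma}\,\xi$ and $Z$ has density $G$. Replacing $G$ by $W_\pm$ multiplies the joint density of $(Z,\Phi,\xi)$ by $1\pm\theta(g(Z)-\delta)$. So $d\mathbb P_\pm/d\mathbb P_0=1\pm D$ with
$$D=\theta(m-\delta),\qquad m=\mathbb E_0[g(Z)\mid Y,\Phi].$$
Since $\delta=\mathbb E_0m$, we have $\varepsilon\le2\theta\sup|m|$.

Condition on $\Phi=\phi$, and let $Z_1,Z_2$ be the components of $Z$ parallel and orthogonal to $e_\phi$. Both are centered normal with variance $T^2$, and $Z_2$ is independent of $(Z_1,Y)$. Apply (16) to $U=Z_1$ and $V=\sqrt{2\gamma}\,\xi$, and put $\gamma'=\gamma T^2/(T^2+2\gamma)$. If $w$ has length $t\ge T$ and makes an angle $\alpha$ with $e_\phi$, then
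$$\Big|\mathbb E_0\big[e^{i\langle w,Z\rangle}\mid Y,\Phi=\phi\big]\Big|=\exp\Big(-\gamma't^2\cos^2\alpha-\frac{T^2t^2}2\sin^2\alpha\Big)\le\exp\Big(-\gamma't^2-\frac{T^4}4\sin^2\alpha\Big),$$
as soon as $T^2\ge4\gamma$.

Integrate this bound against $\nu\le J^{-1}e^{-2\beta T^r}$ in polar coordinates. Using $|\sin\alpha|\ge2|\alpha|/\pi$ for $|\alpha|\le\pi/2$, we find
$$|m|\le\frac{e^{-2\beta T^r}}J\int_T^\infty te^{-\gamma't^2}dt\int_0^{2\pi}e^{-(T^4/4)\sin^2\alpha}\,d\alpha\le\frac{e^{-2\beta T^r}}J\cdot\frac{e^{-\gamma'T^2}}{2\gamma'}\cdot\frac{2\pi^{3/2}}{T^2}.$$
Now $\gamma'\to\gamma$, $\gamma'T^2\ge\gamma T^2-2\gamma^2$ and $\theta\le T^2\sqrt{LJ}$. It follows that
$$\varepsilon=O\big(J^{-1/2}e^{-2\beta T^r-\gamma T^2}\big).$$
Finally, $n=e^{2\beta T^r+2\gamma T^2}$ and (5) give
$$n\varepsilon^2=O\big(J^{-1}e^{-2\beta T^r}\big)=O(T^{r-2}).$$
This proves (12) and completes the proof of Theorem 1. $\square$

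## References

[1] Aubry, J.-M., Butucea, C. and Meziani, K. (2009). State estimation in quantum homodyne tomography with noisy data. *Inverse Problems* **25** 015003.

[2] Butucea, C., Guţă, M. and Artiles, L. (2007). Minimax and adaptive estimation of the Wigner function in quantum homodyne tomography with noisy data. *Ann. Statist.* **35** 465–494. arXiv:math/0504058.

[3] Butucea, C. and Tsybakov, A. B. (2004). Sharp optimality for density deconvolution with dominating bias. arXiv:math/0409471.

[4] Coroi, E. and Oh, C. (2025). Exponential advantage in continuous-variable quantum state learning. arXiv:2501.17633.

[5] Efromovich, S. (1997). Density estimation for the case of supersmooth measurement error. *J. Amer. Statist. Assoc.* **92** 526–535.

[6] Guţă, M. and Artiles, L. (2006). Minimax estimation of the Wigner function in quantum homodyne tomography with ideal detectors. arXiv:math/0611117.

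[7] Kim, A. K. H. (2014). Minimax bounds for estimation of normal mixtures. *Bernoulli* **20** 1802–1818.

[8] Leonhardt, U. (1997). *Measuring the Quantum State of Light.* Cambridge Univ. Press.

[9] Lounici, K., Meziani, K. and Peyré, G. (2018). Adaptive sup-norm estimation of the Wigner function in noisy quantum homodyne tomography. *Ann. Statist.* **46** 1318–1351.

[10] Oh, C., Chen, S., Wong, Y., Zhou, S., Huang, H.-Y., Nielsen, J. A. H., Liu, Z.-H., Neergaard-Nielsen, J. S., Andersen, U. L., Jiang, L. and Preskill, J. (2024). Entanglement-enabled advantage for learning a bosonic random displacement channel. arXiv:2402.18809.

[11] Smithey, D. T., Beck, M., Raymer, M. G. and Faridani, A. (1993). Measurement of the Wigner distribution and the density matrix of a light mode using optical homodyne tomography: Application to squeezed states and the vacuum. *Phys. Rev. Lett.* **70** 1244–1247.

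[12] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.

[13] Vogel, K. and Risken, H. (1989). Determination of quasiprobability distributions in terms of probability distributions for the rotated quadrature phase. *Phys. Rev. A* **40** 2847–2849.

[14] Wigner, E. (1932). On the quantum correction for thermodynamic equilibrium. *Phys. Rev.* **40** 749–759.
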